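\documentclass{amsart}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title{On algebraic numbers of bounded height in towers of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the growth exponent of the number of algebraic points of bounded
height whose field of definition is reached from $\Q$ by a tower of extensions
of prescribed degrees $q_1,\ldots,q_t$. Only the largest step of the tower
matters. In particular, the number of monic integer polynomials of height at
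most $H$ with Galois group $S_{q_t}\wr\cdots\wr S_{q_1}$ is
$H^{\max q_i+o(1)}$, and for every $t\ge1$ there are $H^{3+o(1)}$ numbers of
degree $2^t$ and Mahler measure at most $H$ that are constructible by ruler
and compass. All results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}
Northcott's theorem states that projective space contains only finitely many
algebraic points of given degree and bounded height. It is natural to ask how
many there are, and how their number depends on the structure of the field
they generate. For $x=(x_0:\cdots:x_N)\in\PP^N(\overline{\Q})$ with coordinates
in its field of definition $K=\Q(x)$, we use the relative height
\[
  H(x)=\Nm(x_0\OO_K+\cdots+x_N\OO_K)^{-1}\prod_{\tau:K\to\C}\max_j|\tau x_j|.
\]
Thus $H(1:\alpha)$ is the Mahler measure of $\alpha$. Let
$\bq=(q_1,\ldots,q_t)$ be a tuple of integers $q_i\ge2$, and put
\[
  n=q_1\cdots q_t,\qquad b=\max_i q_i .
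\]
A field $K\subset\overline{\Q}$ has \emph{type} $\bq$ if there is a chain
$\Q=K_0\subset\cdots\subset K_t=K$ with $[K_i:K_{i-1}]=q_i$. Equivalently, its
Galois group, acting on the $n$ embeddings, is contained in the iterated wreath
product $W_{\bq}=S_{q_t}\wr\cdots\wr S_{q_1}$. For $N\ge1$ let
\[
  P_{\bq}(N;H)=\#\{x\in\PP^N(\overline{\Q}):H(x)\le H
  \text{ and $\Q(x)$ has type $\bq$}\},
\]
and let $I_{\bq}(N;H)$ count those among these points that have the form
$(1:x_1:\cdots:x_N)$ with algebraic integers $x_j$. Our main result gives the
exponent of both quantities.

\begin{theorem}\label{main}
For every $\bq$, every $N\ge1$ and every $\eps>0$ we have, as $H\to\infty$,
\begin{align*}
  H^{\max(b,N)+1}&\ll P_{\bq}(N;H)\ll H^{\max(b,N)+1+\eps},\\
  H^{\max(b,N)}&\ll I_{\bq}(N;H)\ll H^{\max(b,N)+\eps}.
\end{align*}
The implied constants depend only on $n$, $N$ and $\eps$.
\end{theorem}

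For $t=1$ there is no condition beyond the degree, and much is known. Schmidt
\cite{S1,S2} obtained general bounds and the asymptotics for $n=2$, and Masser
and Vaaler \cite{MV} treated $N=1$. Gao \cite{G} found the order of magnitude
of $P_{(n)}(N;H)$, and its asymptotics for $N>n$. See \cite{W1} for other
ground fields and \cite{W3} for integral points.

For $t=2$ and $N=1$, Widmer \cite{W2} proved an asymptotic formula when $q_2$
is sufficiently large in terms of $q_1$. His estimates also give the bound
$O(H^{n/2+2})$ for monic polynomials with imprimitive Galois group that is
used in Bhargava's proof of van der Waerden's conjecture \cite{Bh}. Further
bounds for imprimitive groups appear in \cite{BBM} and \cite{OD}. Chow and
Dietmann \cite{ChD} showed that the number of monic quartics with group
$W_{(2,2)}$ has order $H^2(\log H)^2$. Sharp bounds for polynomials with one
system of blocks, which is the case $t=2$, are announced in the preprint
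\cite{U}, where counting problems of this kind are approached through the
uniform Bombieri--Lang conjecture. For longer towers, choosing the fields
$K_i$ one after another and estimating each step separately leads to the
exponent $q_1+\cdots+q_t$ for $I_{\bq}(1;H)$. Theorem \ref{main} replaces this
sum by the maximum.

To express this in terms of polynomials, let $G\le S_n$ be transitive. Write
$N^*(G;H)$ for the number of integer polynomials of degree $n$ with
coefficients in $[-H,H]$ and Galois group conjugate to $G$, and $N(G;H)$ for
the number of monic ones. The growth of these functions for individual $G$ is
a long-standing question; see \cite{Bh} and \cite{BP}. Let $b(G)$ be the least
integer such that a point stabiliser is joined to $G$ by a chain of subgroups
whose successive indices are at most $b(G)$.

\begin{corollary}\label{poly}
For every transitive $G\le S_n$ with $n\ge2$ we have
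\[
  N(G;H)\ll_{n,\eps}H^{b(G)+\eps},\qquad N^*(G;H)\ll_{n,\eps}H^{b(G)+1+\eps}.
\]
For iterated wreath products these bounds are sharp:
\[
  N(W_{\bq};H)=H^{b+o(1)},\qquad N^*(W_{\bq};H)=H^{b+1+o(1)}.
\]
\end{corollary}

For example, if $G$ is nilpotent or supersolvable, then $b(G)$ is the largest
prime factor of $n$. The case of $2$-groups has a classical interpretation.

\begin{corollary}\label{ruler}
Let $t\ge1$. The number of complex numbers of degree $2^t$ and Mahler measure
at most $H$ that are constructible by ruler and compass is $H^{3+o(1)}$. The
number of algebraic integers among them is $H^{2+o(1)}$.
\end{corollary}

The quartic example above shows that $\eps$ cannot be omitted in general. We do
not determine the powers of $\log H$ that it conceals, and for primitive $G$ the
upper bounds in Corollary \ref{poly} are trivial. In two ranges, however, the
method yields asymptotic formulae. By Schanuel's theorem \cite{Sc}, the number
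of points of $\PP^N(K)$ of height at most $H$ relative to a fixed field $K$ is
asymptotic to $S_K(N)H^{N+1}$, for an explicit constant $S_K(N)>0$.

\begin{theorem}\label{asymp}
\begin{itemize}
\item[(i)] If $N>b$, then
\[
  P_{\bq}(N;H)\sim H^{N+1}\sum_{K}S_K(N),
\]
where the sum runs over all fields of type $\bq$ and converges.
\item[(ii)] If $t\ge2$ and $q_t>\max(q_1,\ldots,q_{t-1})$, then
$P_{\bq}(1;H)\sim c_{\bq}H^{q_t+1}$ for some $c_{\bq}>0$.
\end{itemize}
\end{theorem}

By Theorem \ref{main}, the first formula fails for $N<b$, and the second fails
for $q_t<b$.

We count points by fibring over the tower. A point determines a lattice with a
box in $K$, and relative norms carry these down to each $K_i$. If the box in
$K_i$ contains $\nu_i$ lattice points, we show that the $i$-th step can be made
in at most about $(\nu_{i-1}/\nu_i)^{q_i+1}$ ways, or $(\nu_{i-1}/\nu_i)^{q_i}$
ways for integral points, uniformly in $K_{i-1}$. The ratios telescope, which
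explains why only the largest $q_i$ survives. Induction over a tower of fields
is used for counting by discriminant in \cite{S3} and \cite{LO}. The device of
selecting the first successive minimum that leaves a subfield goes back to
\cite{S3}, \cite{G} and \cite{W1}. In section \ref{norms} we compare a lattice
with its norm, and in section \ref{steps} we bound the number of choices for a
single step. Theorem \ref{main}, the corollaries and Theorem \ref{asymp} are
proved in sections \ref{pf1}, \ref{pfc} and \ref{pf2}.

\section{Lattices and their norms}\label{norms}
Unless stated otherwise, implied constants depend only on $\eps$, on $N$ and on
the degrees of the fields involved, and never on the fields themselves. The
value of $\eps$ may change from line to line, and $H\ge2$.

Let $K$ be a number field of degree $n$. A \emph{divisor} on $K$, in the sense
of Arakelov, is a pair $L=(\fa,(R_\tau))$ consisting of a fractional ideal and
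radii $R_\tau=R_{\bar\tau}>0$ indexed by the embeddings $\tau:K\to\C$. It
defines a norm $\|x\|_L=\max_\tau|\tau x|/R_\tau$ on $K\otimes\R$. We put
\[
  \Lambda(L)=\{x\in\fa:\|x\|_L\le1\},\qquad \nu(L)=\#\Lambda(L),\qquad
  H(L)=\Nm(\fa)^{-1}\prod_\tau R_\tau .
\]
For real $s>0$, the divisor $sL$ is obtained by multiplying all radii by $s$.
We call $L$ \emph{generating} if the ratios of the non-zero elements of
$\Lambda(L)$ generate $K$; in particular there must be such elements. A
\emph{box} is a divisor with $\fa=\OO_K$ and all $R_\tau\ge1$. Boxes are
multiplied by multiplying their radii.

To \emph{rescale} $L$ by $c\in K^*$ means to replace it by
$(c\fa,(|\tau c|R_\tau))$, which changes neither $\nu(L)$ nor $H(L)$. Two
divisors are \emph{$C$-close} if, after rescaling one of them, the ideals agree
and corresponding radii differ by a factor at most $C$. A family of pairs
$(K,L)$ is \emph{separated} if no two of its members have the same field and
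$2$-close divisors.

\begin{lemma}\label{minima}
Let $\lambda_1\le\cdots\le\lambda_n$ be the successive minima of $\fa$ with
respect to $\|\cdot\|_L$, attained at linearly independent $v_1,\ldots,v_n$.
Then the $v_i$ generate a subgroup of index $O(1)$ in $\fa$, and
$\|\sum t_iv_i/\lambda_i\|_L\asymp\max|t_i|$ for real $t_i$. Moreover,
\[
  \lambda_1\ge H(L)^{-1/n},\qquad
  \lambda_1\cdots\lambda_n\asymp\frac{D_K^{1/2}}{H(L)},\qquad
  \nu(L)\asymp\prod_{i=1}^n\max(1,\lambda_i^{-1}),
\]
where $D_K$ is the absolute value of the discriminant.
\end{lemma}
\begin{proof}
The bound for $\lambda_1$ follows from $|\Nm v_1|\ge\Nm\fa$. The other
assertions are standard consequences of Minkowski's second theorem; see
Chapter VIII of \cite{Ca}.
\end{proof}

In particular $\nu(L)\ll1+H(L)$, and $\nu(sL)\ll s^n\nu(L)$ for $s\ge1$. With
$d_L(u)=\#\{i:\lambda_i\le u\}$, the last formula of the lemma gives
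\begin{equation}\label{integral}
  \log\nu(sL)=\int_0^sd_L(u)\frac{du}{u}+O(1).
\end{equation}

\begin{lemma}\label{product}
If $L$ and $L'$ are boxes with $H(LL')\le H$, then
$\nu(L)\nu(L')\ll H^\eps\nu(LL')$.
\end{lemma}
\begin{proof}
Multiplication maps $\Lambda(L)\times\Lambda(L')$ into $\Lambda(LL')$. A given
non-zero product has $O(H^\eps)$ ideal divisors. Each of them has
$O((\log H)^{n-1})$ generators in $\Lambda(L)$, because the conjugates of such
a generator have modulus between $H^{-n}$ and $H$, and only $O(1)$ units have
all their conjugates of modulus at most $2$.
\end{proof}

From now on $K/F$ is an extension of degree $q\ge2$. The letter $\sigma$
denotes an embedding of $F$, and $\tau\mid\sigma$ means that $\tau$ extends
$\sigma$. The \emph{norm} of $L$ is the divisor
\[
  \Nm L=\Bigl(\Nm_{K/F}\fa,\ \Bigl(\prod_{\tau\mid\sigma}R_\tau\Bigr)_\sigma\Bigr)
\]
on $F$, and $H(\Nm L)=H(L)$. If $x_1,\ldots,x_d\in\fa$, then the coefficient
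$y$ of $T_1^{a_1}\cdots T_d^{a_d}$ in $\Nm_{K/F}(x_1T_1+\cdots+x_dT_d)$ satisfies
\begin{equation}\label{coeff}
  y\in\Nm_{K/F}\fa,\qquad \|y\|_{\Nm L}\le q!\prod_i\|x_i\|_L^{a_i}.
\end{equation}

\begin{lemma}\label{span}
Let $x_1,\ldots,x_d\in K$ be linearly independent over $\Q$, and let
$\Pi=\Nm_{K/F}(\sum x_iT_i)$.
\begin{itemize}
\item[(i)] The coefficients of $\Pi$ span a $\Q$-vector space of dimension at
least $d/q$, and of dimension at least $d$ if all $x_i$ lie in $Fx_1$.
\item[(ii)] If the ratios of the $x_i$ generate $K$, then the ratios of the
non-zero coefficients of $\Pi$ generate $F$. Hence $q!\Nm L$ is generating
whenever $L$ is.
\end{itemize}
\end{lemma}
\begin{proof}
The dimension in (i) equals the dimension of the complex span of the
polynomials $\sigma\Pi=\prod_{\tau\mid\sigma}\ell_\tau$, where
$\ell_\tau=\sum\tau(x_i)T_i$. The $\ell_\tau$ are non-zero and span the space of
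all linear forms in $T_1,\ldots,T_d$. Choose $\sigma_1,\sigma_2,\ldots$, for as
long as possible, so that $\sigma_j\Pi$ has a linear factor outside the span
$U_{j-1}$ of the linear factors of $\sigma_1\Pi,\ldots,\sigma_{j-1}\Pi$. Every
linear factor of a non-zero homogeneous polynomial in the elements of $U_{j-1}$
lies in $U_{j-1}$, so the chosen polynomials are linearly independent. Each
step raises $\dim U_j$ by at most $q$, so there are at least $d/q$ steps. If
all $x_i\in Fx_1$, then the $\ell_\tau$ with $\tau\mid\sigma$ are proportional,
and there are $d$ steps.

For (ii), let $F'\subset F$ be generated by the ratios of the coefficients.
Automorphisms of $\overline{\Q}$ over $F'$ permute the linear factors of $\Pi$
up to scalars. So the point $(x_1:\cdots:x_d)$ has at most $q$ conjugates over
$F'$. This gives $[K:F']\le q$, and $F'=F$. The last assertion follows from
\eqref{coeff}.
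\end{proof}

The next lemma says that under dilation $\Nm L$ loses lattice points at least
as fast as $L$ does.

\begin{lemma}\label{compare}
In the notation of Lemma \ref{minima}, let $w$ be the least index with
$v_w\notin Fv_1$. Put $d^*(u)=q\,d_L(u)$ for $u<\lambda_w$, and $d^*(u)=d_L(u)$
otherwise. Then for $0<s\le1$ we have
\[
  \frac{\nu(\Nm L)}{\nu(s^q\Nm L)}\gg\exp\Bigl(\int_s^1d^*(u)\frac{du}{u}\Bigr).
\]
In particular, $\nu(L)\ll\nu(\Nm L)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{span}(i) to those $v_i$ with $\lambda_i\le u$. By
\eqref{coeff} we obtain $d_{\Nm L}(q!\,u^q)\ge d^*(u)/q$. Now \eqref{integral}
gives
\[
  \log\frac{\nu(\Nm L)}{\nu(s^q\Nm L)}
  =q\int_s^1d_{\Nm L}(q!\,u^q)\frac{du}{u}+O(1),
\]
which proves the first claim. Letting $s\to0$ gives the second.
\end{proof}

\section{Bounding the number of extensions of a given field}\label{steps}
We call $K/F$ \emph{primitive} if it has no proper intermediate field. Every
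element of $K\setminus F$ then generates $K$ over $F$. We begin with the
estimate needed for projective points.

\begin{lemma}\label{projstep}
Let $M$ be a divisor on $F$, and let $B,C\ge1$. Let $\mathcal L$ be a separated
family of pairs $(K,L)$ such that $K/F$ is primitive of degree $q$, the divisor
$L$ is generating, $\Nm L$ is $C$-close to $M$, $H(L)\le H$ and $\nu(L)\ge B$.
Then
\[
  \#\mathcal L\ll_C H^\eps\,(\nu(M)/B)^{q+1}.
\]
\end{lemma}
\begin{proof}
For each member define $v_i$, $\lambda_i$ and $w$ as in Lemma \ref{compare}.
Since $L$ is generating, $H^{-1}\le\lambda_1\le\lambda_w\le1$. At the cost of a
factor $O((\log H)^2)$ we may fix $\lambda_1$ and $\lambda_w$ up to a factor
$2$. Let $c\in F^*$ be the element by which $\Nm L$ is rescaled in order to
compare it with $M$, and attach to $(K,L)$ the binary form
\[
  \Phi(X,Y)=c\,\Nm_{K/F}(v_1X-v_wY).
\]

We claim that each form arises from $O(H^\eps)$ members. It determines
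$K=F(v_w/v_1)$ up to $q$ choices. Rescale $L$ by $v_1^{-1}$. Then
$1\in\Lambda(L)$, so the radii lie in $[1,H]$ and $\fa^{-1}$ is an integral
ideal of norm at most $H$. This norm is determined by $\Phi$, since
$\Phi(1,0)\Nm_{K/F}\fa$ is now the ideal of $M$. There are thus $O(H^\eps)$
choices for $\fa$ and for the radii up to a factor $2$. As $\mathcal L$ is
separated, the claim follows.

It remains to count the forms. Put $s_j=\lambda_1^{1-j/q}\lambda_w^{j/q}$. By
\eqref{coeff}, the coefficient of $X^{q-j}Y^j$ lies in
$\Lambda(Cq!\,s_j^qM)$. Write
\[
  J_0=\int_{\lambda_1}^{\lambda_w}d_L(u)\frac{du}{u},\qquad
  J_1=\int_{\lambda_w}^1d_L(u)\frac{du}{u},
\]
so that $\nu(L)\asymp e^{J_0+J_1}$. As $d_L$ is non-decreasing, the range
$s_j\le u\le\lambda_w$ contributes at least $(1-j/q)J_0$ to $J_0$. Lemma
\ref{compare} therefore gives
\[
  \nu(s_j^qM)\ll_C\nu(M)\,e^{-J_1-(q-j)J_0}.
\]
Since $\sum_{j=0}^q(q-j)=q(q+1)/2\ge q+1$, the number of forms is
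\[
  \ll_C\prod_{j=0}^q\nu(s_j^qM)\ll_C(\nu(M)/B)^{q+1}.\qedhere
\]
\end{proof}

For integral points the polynomial must remain monic, so we may not shrink the
radii below $1$. We shrink them at a few embeddings at a time instead, until
essentially all the lattice points that remain come from $F$.

\begin{lemma}\label{reduce}
Let $\eps>0$, and let $H$ be sufficiently large in terms of $\eps$ and
$n=[K:\Q]$. Let $L$ be a box on $K$ with $H(L)\le H$ and
$\Lambda(L)\not\subset F$. Then there is a box $L'$ on $K$ with $H(L')\le H^2$,
$\Lambda(L')\not\subset F$ and
\[
  \frac{\nu(\Nm L')}{\#(\Lambda(L')\cap F)}\le H^\eps\,\frac{\nu(\Nm L)}{\nu(L)}.
\]
\end{lemma}
\begin{proof}
Suppose that there is a sequence of counterexamples $(F,K,L,H)$ with fixed
degrees and $H\to\infty$. We suppress the index. Limits are taken along a fixed
non-principal ultrafilter, and assertions are understood to hold on a set of
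indices belonging to it. We may label the embeddings so that complex
conjugation and restriction to $F$ do not depend on the index.

For a sequence $z$ of complex numbers put $\ord z=\lim\log|z|/\log H$. The real
sequences with $\ord z\le0$, modulo those with $\ord z<0$, form an infinite
field $\mathbf R$. The complex ones give in the same way the field
$\mathbf C=\mathbf R\oplus i\mathbf R$. We call the class of $z$ its residue.

For real $r=(r_\tau)$ with $r_\tau=r_{\bar\tau}\ge0$, let $L(r)$ be the box with
radii $H^{r_\tau}$, and put
\[
  f(r)=\ord\nu(L(r)),\quad g(r)=\ord\nu(\Nm L(r)),\quad
  h(r)=\ord\min_{x\in\OO_K\setminus F}\|x\|_{L(r)}.
\]
These functions are Lipschitz continuous. Let $r^0_\tau=\ord R_\tau$, where the
$R_\tau$ are the radii of $L$. The set
\[
  \mathcal R=\{r:\ 0\le r\le r^0,\ \ h(r)\le0,\ \ g(r)-f(r)\le g(r^0)-f(r^0)\}
\]
is compact and contains $r^0$. Choose $r\in\mathcal R$ with $\sum r_\tau$
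minimal, and let $\lambda_i$ and $v_i$ be as in Lemma \ref{minima} for $L(r)$.
Call $i$ \emph{short} if $\ord\lambda_i<0$. Then $f(r)$ is the sum of
$-\ord\lambda_i$ over the short $i$.

If $v_i\in F$ for all short $i$, then $\Lambda(L(r))\cap F$ has at least
$H^{f(r)-o(1)}$ elements. In this case $L'=H^\eta L(r)$, for a sufficiently small
fixed $\eta>0$, has all the required properties, contrary to our assumption. So
$v_i\notin F$ for some short $i$. We shall contradict the minimality of $r$.

Let $e$ be the number of $i$ with $\ord\lambda_i\le0$. Define
$\mathbf R$-linear maps $\ell_\tau:\mathbf R^e\to\mathbf C$ by sending the
$i$-th basis vector to the residue of $H^{-r_\tau}\tau(v_i)/\lambda_i$. By Lemma
\ref{minima}, every $x\in\Lambda(L(r))$ has the form
\begin{equation}\label{coords}
  x=\sum_{i\le e}t_iv_i/\lambda_i,\qquad t_i\ll1,
\end{equation}
where the $t_i/\lambda_i$ are rational with bounded denominator. Taking $x=1$
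yields a vector $t^1\in\mathbf R^e$ such that
\begin{equation}\label{one}
  \ell_\tau(t^1)=0\iff r_\tau>0 .
\end{equation}

We now select an embedding $\rho$ with $r_\rho>0$. If some $\ell_\tau$ vanishes
identically, take $\rho=\tau$, which is permitted by \eqref{one}. Otherwise take
any $\rho$ with $r_\rho>0$. One exists, since a short index exists and
$\lambda_1\ge H(L(r))^{-1/n}$. Let $\sigma$ be the restriction of $\rho$ to $F$,
and put
\[
  \Sigma=\{\tau\mid\sigma:\ \ell_\tau\text{ vanishes on }\ker\ell_\rho\}.
\]
By \eqref{one}, $r_\tau>0$ for all $\tau\in\Sigma$. For small $\delta>0$, obtain
$r'$ from $r$ by subtracting $\delta$ at every embedding in
$\Sigma\cup\overline\Sigma$. Then $r'\ge0$. Also $h(r')\le0$, because of the
vector $v_i\notin F$ with $i$ short. It suffices to prove
\begin{equation}\label{goal}
  g(r)-g(r')\ge f(r)-f(r').
\end{equation}

Let $k\le2$ be the rank over $\mathbf R$ of $\ell_\rho$ on the span of the short
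coordinates. The map $(\ell_\tau)_{\tau\in\Sigma}$ has the same kernel as
$\ell_\rho$, so it also has rank $k$ there. Hence the bounded real matrix which
sends the short coordinates in \eqref{coords} to
$(H^{-r_\tau}\tau x)_{\tau\in\Sigma}$ has at most $k$ singular values exceeding
$H^{-\delta}$, once $\delta$ is small. Each of the other coordinates takes only
$H^{o(1)}$ values. The image of $\Lambda(L(r))$ is therefore covered by
$H^{k\delta+o(1)}$ sets of diameter $H^{-\delta}$. Two elements with images in
the same set differ by an element of $\Lambda(2L(r'))$. Consequently
\begin{equation}\label{upper}
  f(r)-f(r')\le k\delta .
\end{equation}

Next consider the polynomial $\Pi=\prod_{\tau\mid\sigma}\ell_\tau$ in
$t_1,\ldots,t_e$, which has coefficients in $\mathbf C$. Let $k'$ be the
dimension over $\mathbf R$ of the span of its coefficients at those monomials
that involve a short variable. Choose $k'$ such monomials with independent
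coefficients. For the $j$-th of them, say $\prod t_i^{a_i}$, put
$\pi_j=\prod\lambda_i^{a_i}$, and let $y_j\in\OO_F$ be the corresponding
coefficient of $\Nm_{K/F}(\sum_{i\le e}v_iT_i)$. Then $\ord\pi_j<0$, and
$\|y_j\|_{\Nm L(r)}\ll\pi_j$ by \eqref{coeff}. If $R$ denotes the radius of
$\Nm L(r)$ at $\sigma$, then the residues of $\sigma(y_j)/(R\pi_j)$ are the
chosen coefficients of $\Pi$. So for real $s_j$ we have
\[
  \Bigl|\sum_js_j\frac{\sigma(y_j)}{R\pi_j}\Bigr|\ge H^{-o(1)}\max_j|s_j|.
\]
The radius of $\Nm L(r')$ at $\sigma$ is $RH^{-\delta'}$, where
$\delta'=|\Sigma|\delta$, and we may assume $\pi_j<H^{-\delta'}$. For
$0<\eta<\delta'$, let each $c_j$ run through $\gg H^{\delta'-\eta}$ integers
such that the numbers $c_j\pi_j$ lie in $[0,1]$ and are $H^{\eta-\delta'}$-spaced.
The translates of $\Lambda(\Nm L(r'))$ by the sums $\sum c_jy_j$ are then
disjoint, and they lie in a bounded dilate of $\Nm L(r)$. Letting $\eta\to0$ we
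find
\begin{equation}\label{lower}
  g(r)-g(r')\ge k'|\Sigma|\delta .
\end{equation}

By \eqref{upper} and \eqref{lower}, it remains to show that $k'|\Sigma|\ge k$.
We may assume $k\ge1$. By the choice of $\rho$, no $\ell_\tau$ then vanishes
identically. So $\Pi$ is non-zero and has a factor involving a short variable,
whence $k'\ge1$. This settles the case $|\Sigma|\ge2$. If $\Sigma=\{\rho\}$,
there is $t^0\in\ker\ell_\rho$ at which none of the other factors of $\Pi$
vanishes. The derivative of $\Pi$ at $t^0$ is then a non-zero multiple of
$\ell_\rho$. Its values in the short directions are $\mathbf R$-linear
combinations of the coefficients used to define $k'$, so $k'\ge k$. This proves
\eqref{goal}. Thus $r'\in\mathcal R$, which is the required contradiction.
\end{proof}

\begin{lemma}\label{intstep}
Let $F$ be a number field and $Y\ge1$. The number of primitive extensions $K/F$
of degree $q$ that carry a box $L$ with $H(L)\le H$,
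$\Lambda(L)\not\subset F$ and $\nu(\Nm L)\le Y\nu(L)$ is $O(H^\eps Y^q)$.
\end{lemma}
\begin{proof}
We may assume that $H$ is large. Take $L'=(\OO_K,(R'_\tau))$ from Lemma
\ref{reduce}. Put $M=\Nm L'$, and let $S$ be the box on $F$ with radii
$\min_{\tau\mid\sigma}R'_\tau$. Then $\Lambda(L')\cap F=\Lambda(S)$, so
$\nu(M)/\nu(S)\le H^\eps Y$. At the cost of a factor $H^\eps$ we may fix the
radii of $M$ and $S$ up to a factor $2$.

Choose $\theta\in\Lambda(L')\setminus F$. Each of the $\nu(S)$ numbers
$\theta+y$ with $y\in\Lambda(S)$ generates $K$ over $F$. The coefficient of
$X^{q-j}$ in its minimal polynomial over $F$ lies in a bounded dilate of the box
$MS^{-(q-j)}$. By Lemma \ref{product},
\[
  \nu(MS^{-(q-j)})\ll H^\eps\nu(M)\nu(S)^{-(q-j)}\qquad(1\le j\le q).
\]
A polynomial belongs to at most $q$ fields. The number of fields is therefore
\[
  \ll H^\eps\nu(M)^q\nu(S)^{-1-q(q-1)/2}\ll H^\eps Y^q,
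\]
because $1+q(q-1)/2\ge q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}
We first combine the steps of the tower.

\begin{lemma}\label{tower}
Let $B\ge1$. Consider pairs $(K,L)$ such that $K$ has type $\bq$ and $L$ is a
generating divisor on $K$ with $H(L)\le H$ and $\nu(L)\ge B$.
\begin{itemize}
\item[(i)] A separated family of such pairs has $O(H^\eps(H/B)^{b+1})$ members.
\item[(ii)] Only $O(H^\eps(H/B)^{b})$ fields occur in such a pair with $L$ a box.
\end{itemize}
\end{lemma}
\begin{proof}
Refining the towers, we may assume that every step is primitive, of degree at
most $b$. Keeping $b$ fixed, we use induction on the number of steps. For
$K=\Q$ there are no pairs unless $B\ll H$, and a separated family has
$O(\log H)$ members, so both assertions hold.

For the inductive step choose a tower for each $K$, and let $K/F$ be its last
step, of degree $q\le b$. By Lemma \ref{span}(ii), the divisor $q!\Nm L$ is
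generating, and its height is $O(H)$. By Lemmas \ref{minima} and \ref{compare}
we have $B\ll\nu(\Nm L)\ll H$. At the cost of a factor $\log H$ we may
therefore assume $\nu(\Nm L)\asymp B'$ for a fixed $B'\gg B$.

For (i), choose a maximal separated subfamily of the pairs $(F,q!\Nm L)$. By
induction it has $O(H^\eps(H/B')^{b+1})$ members $(F,M)$, and each $\Nm L$ is
$2q!$-close to one of the $M$. Lemma \ref{projstep} bounds the size of the
original family by
\[
  \ll H^\eps(H/B')^{b+1}(B'/B)^{q+1}\ll H^\eps(H/B)^{b+1}.
\]
For (ii), there are $O(H^\eps(H/B')^b)$ choices for $F$ by induction. For each
of them there are $O(H^\eps(B'/B)^q)$ choices for $K$, by Lemma \ref{intstep}.
\end{proof}

Now let $x$ be counted by $P_{\bq}(N;H)$, with coordinates in $K=\Q(x)$. The
divisor
\[
  L_x=\bigl(x_0\OO_K+\cdots+x_N\OO_K,\ (\max_j|\tau x_j|)_\tau\bigr)
\]
is generating, and $H(L_x)=H(x)$. Let $\mathcal L$ be a maximal separated
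subfamily of the pairs $(K,L_x)$. Then every $x$ has a system of coordinates in
$\Lambda(2L)$ for some member of $\mathcal L$. Lemma \ref{tower}(i) gives
\begin{equation}\label{sum}
  P_{\bq}(N;H)\ll\sum_{(K,L)\in\mathcal L}\nu(L)^{N+1}
  \ll H^\eps\sum_{B}B^{N+1}(H/B)^{b+1},
\end{equation}
where $B\ll H$ runs through the powers of $2$. This is
$O(H^{\max(b,N)+1+\eps})$. If $x$ is integral with $x_0=1$, then $L_x$ is a box.
After rounding its radii up to powers of $2$, only $O(H^\eps)$ boxes occur for
each field. In the same way Lemma \ref{tower}(ii) yields
\[
  I_{\bq}(N;H)\ll H^\eps\sum_BB^N(H/B)^b\ll H^{\max(b,N)+\eps}.
\]

We turn to the lower bounds. A single field of type $\bq$ contributes
$\gg H^{N+1}$ points by Schanuel's theorem. It contributes $\gg H^N$ integral
points, as one sees from the box with radii $H^{1/n}$. The bounds $H^{b+1}$ and
$H^b$ follow from the next lemma, on embedding $\PP^1$ in $\PP^N$. The lemma
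also shows that fields of type $\bq$ exist.

\begin{lemma}\label{many}
As $H\to\infty$, there are $\gg H^b$ monic integer polynomials, and
$\gg H^{b+1}$ integer polynomials with coprime coefficients, of degree $n$ with
coefficients in $[-H,H]$ and Galois group $W_{\bq}$.
\end{lemma}
\begin{proof}
Every iterated wreath product of symmetric groups is the Galois group of
$h(X)-T$, over both $\Q(T)$ and $\overline{\Q}(T)$, for some monic
$h\in\Z[X]$. Indeed, $X^q-X+c$ has $q-1$ distinct critical values, and its
monodromy group is $S_q$. Given $h$, choose $c\in\Z$ so that $h$ maps these
critical values to distinct numbers that are not critical values of $h$. The
monodromy group of $h(X^q-X+c)$ then contains a transposition inside a block of
size $q$. The stabiliser of this block induces $S_q$ on it, so the group
contains $S_q^{\deg h}$ and is the full wreath product.

Let $q_i=b$. By the above and Hilbert's irreducibility theorem, we can fix a
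field $F$ of degree $m=q_1\cdots q_{i-1}$ with group
$W_{(q_1,\ldots,q_{i-1})}$, and a polynomial $h$ as above for
$W_{(q_{i+1},\ldots,q_t)}$. Here $F=\Q$ if $i=1$, and $h=X$ if $i=t$. Consider
\[
  f(X)=\Nm_{F/\Q}\,g(h(X)),
\]
where $g\in\OO_F[X]$ has degree $b$ and is either monic or arbitrary. Regard
the coordinates of its free coefficients in an integral basis as $s$
indeterminates, so that $s=mb$ or $s=m(b+1)$. The $mb$ roots of the conjugates
of $g$ are algebraically independent. Hence the geometric Galois group of $f$
is $W_{(q_i,\ldots,q_t)}^m$, and its Galois group over the rational function
field over $\Q$ is $W_{\bq}$.

By \cite[Corollary 1]{CaD}, all but $O(Y^{s-1/2+\eps})$ of the integer
specialisations of size at most $Y$ preserve this group. Take $Y$ to be a small
multiple of $H^{1/m}$, so that $f$ has coefficients in $[-H,H]$. In the monic
case $f$ determines $g$ up to $O(1)$ choices. In the other case, restrict to
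those $g$ whose coefficients generate $\OO_F$ and whose leading coefficient has
all conjugates $\gg Y$ in modulus. They form a positive proportion of all $g$.
Then $f$ has coprime coefficients, and it determines $g$ up to $O(1)$ choices
and a unit with bounded conjugates.
\end{proof}

\section{Proof of Corollaries \ref{poly} and \ref{ruler}}\label{pfc}
Let $\alpha$ be a root of a polynomial counted by $N^*(G;H)$, and let $c$ be the
content of the polynomial. Then $H(1:\alpha)\ll H/c$. By the Galois
correspondence, $\Q(\alpha)$ has a type whose entries are at most $b(G)$. The
upper bounds in Corollary \ref{poly} follow from Theorem \ref{main} with $N=1$,
on summing over $c$ in the non-monic case. Since $b(W_{\bq})\le b$, Lemma
\ref{many} completes the proof.

An algebraic number is constructible by ruler and compass if and only if its
Galois group is a $2$-group. Maximal subgroups of $2$-groups have index $2$, so
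for a number of degree $2^t$ this means that its field has type
$(2,\ldots,2)$. Corollary \ref{ruler} is therefore the case $b=2$, $N=1$ of
Theorem \ref{main}.

\section{Proof of Theorem \ref{asymp}}\label{pf2}
We first note that
\begin{equation}\label{fields}
  \#\{K\text{ of type }\bq:D_K\le X\}\ll X^{b/2+\eps}.
\end{equation}
Indeed, let $L$ be the box whose radii all equal $CX^{1/2}$, for a large
constant $C$. By Lemma \ref{minima} its minima are at most $1$. So $L$ is
generating and $H(L)/\nu(L)\ll X^{1/2}$, and Lemma \ref{tower}(ii) applies.

Suppose that $N>b$. We claim that for $D\ge1$ the number of points counted by
$P_{\bq}(N;H)$ whose field has $D_K>D$ is
\begin{equation}\label{tail}
  \ll H^{N+1}\bigl(D^{-1/3}+H^{-1/(3n)}\bigr).
\end{equation}
In \eqref{sum}, the members with $\nu(L)\le H^{1-1/(2n)}$ contribute
$O(H^{N+1-1/(2n)+\eps})$. If $\lambda_n\ge1$, then $\nu(L)\ll H^{1-1/n}$ by Lemma
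\ref{minima}. So for large $H$ the remaining members have $\lambda_n<1$, and
hence $\nu(L)\asymp H(L)D_K^{-1/2}$.

For given $K$ and $Y$, only $O(D_K^{1/2+\eps})$ members have $Y\le H(L)\le2Y$.
To see this, dilate them all by the same factor, so that their heights become
$\asymp D_K^{1/2}$ and large enough to force $\lambda_1\le1$. Then rescale so
that $1\in\Lambda(L)$. Now $\fa^{-1}$ is an integral ideal of norm
$O(D_K^{1/2})$, and the radii lie between $1$ and $O(D_K^{1/2})$, which leaves
$O(D_K^{1/2+\eps})$ possibilities in a separated family. Summing over dyadic
$Y\le H$, the remaining members with field $K$ contribute
$O(H^{N+1}D_K^{-N/2+\eps})$. Since $N\ge b+1$, the claim \eqref{tail} follows from
\eqref{fields}.

To the finitely many fields with $D_K\le D$ we apply Schanuel's theorem. The
points defined over a proper subfield of $K$ number $O_K(H^{(N+1)/2})$ and are
negligible. Letting first $H$ and then $D$ tend to infinity proves (i),
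including the convergence of the sum.

For (ii), put $q=q_t$ and $\bq'=(q_1,\ldots,q_{t-1})$. If $\alpha$ is counted by
$P_{\bq}(1;H)$, then $\Q(\alpha)$ has a subfield $F$ of type $\bq'$. By Lemma
\ref{span}(ii) and \eqref{coeff}, the minimal polynomial $g$ of $\alpha$ over $F$
is a point of $\PP^q$ with field of definition $F$ and height $O(H)$. Since $q$
exceeds every entry of $\bq'$, we may apply \eqref{tail} to $\bq'$ with $N=q$.
It shows that the fields with $D_F>D$ contribute
$O(H^{q+1}D^{-1/3})+o(H^{q+1})$.

Now fix $F$, of degree $m$. Masser and Vaaler \cite{MV} proved that the number
of $\alpha$ with $[F(\alpha):F]=q$ and height at most $H$ relative to $F(\alpha)$
is asymptotic to $c_FH^{q+1}$, with $c_F>0$. We must discard those $\alpha$ with
$\Q(\alpha)\ne F(\alpha)$. For them $\Nm_{F/\Q}g$ has a repeated root. After
scaling, $g$ has coefficients in $\OO_F$ with conjugates $O_F(H^{1/m})$, and the
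discriminant of $\Nm_{F/\Q}g$ is a non-zero polynomial in their $m(q+1)$ integer
coordinates. So there are only $O_F(H^{q+1-1/m})$ such $\alpha$. Finally, if
$\alpha$ is counted for two different fields $F$ and $F'$, then it has degree at
most $q/2$ over $FF'$. By Schanuel's theorem there are $O_{F,F'}(H^{q/2+1})$
such numbers. Letting $H$ and then $D$ tend to infinity gives (ii), with
$c_{\bq}=\sum_Fc_F$.

\end{document}
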